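\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\msd}{\langle x^2(t)\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Persistent drift and long-time superdiffusion in a perturbed antidot superlattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasiperiodic antidot superlattice of Kraemer and Mendoza Sosa, a magnetic Lorentz gas obtained by giving a tilt $\varepsilon$ to a cylinder in a periodic cube. Their simulations suggested that drifting trajectories last at most a time of order $\varepsilon^{-1}$, after which diffusion is normal. We prove three results that change this picture. For their parameters, infinite drifting trajectories exist for every $\varepsilon\le10^{-3}$. Transport stays ballistic at least up to times of order $\varepsilon^{-2}$. Finally, suppose that the cyclotron radii are spread over an interval, however short, as they are at positive temperature. Then, for a dense $G_\delta$ set of small, totally irrational tilts, diffusion never becomes normal: the mean square displacement has upper growth exponent $2$. The main step shows that every small periodic modulation of a row of antidots carries a drifting island, with a smallness threshold independent of the period.
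\end{abstract}

\maketitle

When a two-dimensional conductor is patterned with holes on a scale well above the Fermi wavelength, its magnetoresistance reflects the classical orbits of the electrons~\cite{Weiss}. The usual model of such an antidot superlattice is a Lorentz gas (LG)~\cite{Dettmann} in a magnetic field: a particle follows circular arcs and is reflected by hard discs.

Transport depends strongly on how the discs are arranged. Periodic arrays have islands of drifting trajectories~\cite{Fleischmann,Fliesser,Kovacs}, and ballistic transport is robust under changes of the antidot potential~\cite{Datseris}. Random arrays can be subdiffusive~\cite{Schirmacher}. For random and quasiperiodic arrays, the rigorous theory mostly concerns low densities, with a field~\cite{Lutsko} or without one~\cite{Marklof}. Little is proved for aperiodic arrays of discs of fixed size; see Ref.~\cite{Demers}.

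Kraemer and Mendoza Sosa~\cite{KM} asked whether drifting survives a small perturbation of the positions of the discs. They simulated a quasiperiodic LG built as in Ref.~\cite{KS}. They concluded that drifting trajectories have a maximum duration, inversely proportional to the perturbation, so that superdiffusion is a transient and normal diffusion should follow. We know of no later result on this model. We show here that there is no maximum duration (Theorem~\ref{t1}), that the island outlives their estimate by at least one more inverse power of the perturbation (Theorem~\ref{t2}), and that, with any spread in energy, superdiffusion generically does not end (Theorem~\ref{t3}).

We first describe the Poincar\'e map, using the centers of the cyclotron circles as coordinates~\cite{Breymann,Bialy}. Particles move clockwise in $\mathbb C$ with unit speed and cyclotron radius $R$. Suppose that a particle hits, in order, discs of radius $r$ centered at points $c_n$. Put $d_n=c_{n+1}-c_n$, and let $c_n+z_n$ be the center of the arc that arrives at disc $n$. A collision reflects this center in the normal line. If $e_n$ is the unit normal, then
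\begin{equation}
z_n=e_n(r+Rw_n),\quad z_{n+1}+d_n=e_n(r+R/w_n),
\label{ew}
\end{equation}
with $|w_n|=1$ and $\Im w_n>0$. Equivalently,
\begin{equation}
\begin{split}
z_{n+1}&=f_n(z_n):=F_R(z_n)+1-d_n,\\
F_R(z)&=e^{-2i\psi(|z|)}z-1,
\end{split}
\label{map}
\end{equation}
where $\cos\psi(\rho)=(\rho^2+r^2-R^2)/(2r\rho)$. These maps are analytic, semialgebraic and area preserving.

The square lattice has $d_n=1$. Let $h=\sqrt{R^2-1/4}$. We assume throughout that
\begin{equation}
0<r<1/3,\qquad 0<h<r/2 .
\label{range}
\end{equation}
This includes the values $r=0.28$, $R=0.506$ of Ref.~\cite{KM}. The fixed point $z_*=-\frac12+i(r-h)$ of $F_R$ is the trajectory that skips along the tops of a row of discs. Kov\'acs found its range of linear stability~\cite{Kovacs}. Its eigenvalues are $e^{\pm i\omega}$, where $\sin^2(\omega/2)=h/r$, so $\omega\in(0,\pi/2)$ increases strictly with $R$. In suitable analytic coordinates that preserve unsigned area, $F_R$ has the Birkhoff normal form
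\begin{equation}
\zeta\mapsto\zeta\,e^{i(\omega-\tau|\zeta|^2)}+O(|\zeta|^4).
\label{nf}
\end{equation}
We show in the Appendix that $\tau>0$. By Moser's twist theorem~\cite{SM}, arbitrarily small smooth invariant circles surround $z_*$. They form the drifting island.

\paragraph{Model}
Let $(\alpha,\beta,1)$ be the axis of the cylinder and $\varepsilon=\sqrt{\alpha^2+\beta^2}$ its tilt. Reference~\cite{KM} takes $(\alpha,\beta)=\delta\theta\,(\sqrt2,\pi)$. After a rotation of the lattice we may assume $\beta\ge|\alpha|$, so $\alpha$ is the smaller slope. Each particle moves in a plane orthogonal to the axis, labeled by an offset $\phi\in[0,1)$. The discs in this plane are centered at the projections of the points $(n,l,k)\in\mathbb Z^3$ with~\cite{KS}
\[
0\le\alpha n+\beta l+k-\phi\le1+|\alpha|+\beta .
\]
Identify the plane with $\mathbb C$ so that the projections $a_1,a_2,b$ of the three basis vectors satisfy $a_1>0$ and $\Im a_2>0$. Then $b=-\alpha a_1-\beta a_2$ and
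\[
|a_1-1|\le\alpha^2,\qquad|a_2-i|\le\varepsilon^2,\qquad|b|\le\varepsilon .
\]

The site $(n,0)$ carries a disc centered at
\[
c_n=na_1+k_nb,\qquad k_n=\lceil\phi-\alpha n\rceil .
\]
Where two pieces of the cylinder coexist, it also carries a twin disc centered at $c_n+b$. The sequence $k_n$ is monotone with steps of size at most $1$. Hence
\begin{equation}
|d_n-1|\le\varepsilon+\varepsilon^2,\quad
\sum_{n=0}^{N-1}|d_n-1|\le\varepsilon+2|\alpha|\varepsilon N .
\label{dn}
\end{equation}
If $\alpha$ is rational, $(d_n)$ is periodic for every $\beta$, and changing $\phi$ only shifts this sequence.

The twins are hidden from a particle that skips along the top of the row. Indeed, let $\varepsilon\le r/10$, $|p-c_n|\ge r$ and $\Im(p-c_n)\ge0.9r$. If $|p-c_n|>r+\varepsilon$, then $p$ lies outside the twin. Otherwise $p-c_n$ points within $36^\circ$ of the upward vertical, while $b$ points within $46^\circ$ of the downward vertical. Their scalar product is negative, so again $|p-c_n-b|>r$.

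In the square lattice, the cyclotron circle of $z_*$ crosses two adjacent discs transversally. It avoids all the others, because \eqref{range} and $R\le\frac12+h^2$ give $(1-r+h)^2+\frac14>(R+r)^2$. Its arc stays at height at least $r$ and has length between $1$ and $\pi/2$. Therefore there is $\eta>0$ such that, for small $\varepsilon$, every solution of \eqref{map} with $|z_n-z_*|<\eta$ is a true trajectory whose flights have lengths in $(1,2)$. This holds uniformly for $R$ in a compact subset of the range \eqref{range}.

Let $\msd_R$ be the mean square displacement for initial conditions uniform in the free part of the cube and in direction. Define
\[
\mu_N(R)=\int_0^1\!\operatorname{area}\{z_0:|z_n-z_*|<\eta,\ 0\le n\le N\}\,d\phi .
\]
The uniform measure is proportional to $d\phi$ times the area element of the cyclotron center times the angle along the arc. Thus the particles that start on the arcs $z_0$ counted by $\mu_N$ have probability at least a constant times $\mu_N$. At time $t\le N$ each of them has advanced more than $t/2-1$ sites. It follows that
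\begin{equation}
\msd_R\ge c\,\mu_N(R)\,t^2,\qquad20\le t\le N,
\label{lower}
\end{equation}
where $c>0$ is independent of $N$ and of the small tilt, and locally uniform in $R$.

\paragraph{Length of the drifting trajectories}
Reference~\cite{KM} proposes a maximum drifting time of order $1/|\alpha|$, the interval between two twin discs. We first show that no maximum exists. The threshold below covers the value $\delta\theta=10^{-4}$ used there.

\begin{theorem}\label{t1}
Let $r=0.28$, $R=0.506$ and $\varepsilon\le10^{-3}$. For every $\phi$ there is a trajectory that hits the discs $c_n$, $n\in\mathbb Z$, once each and in order, and hits no other disc. The same holds if the discs of the square lattice are displaced arbitrarily by at most $5\times10^{-4}$.
\end{theorem}

\pf In both cases $|d_n-1|\le0.0011$. Given numbers $\rho_n\in[0.58,0.62]$, place $c_n+z_n$ above the segment $[c_{n-1},c_n]$, at distances $\rho_{n-1}$ and $\rho_n$ from its ends. Let $A_n^-$ and $A_n^+$ be the angles at $c_n$ of the two triangles that meet there. Equation~\eqref{map} is equivalent to
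\[
K_n:=A_n^-+A_n^++2\psi(\rho_n)+\arg(d_n/d_{n-1})-\pi=0 .
\]
An angle of a triangle grows with the opposite side, so $K_n$ increases with $\rho_{n\pm1}$.

For $d_n\equiv1$ and $\rho_n\equiv\rho$ we have $K_n=2\psi(\rho)-2\arcsin\frac1{2\rho}$. This exceeds $0.04$ at $\rho=0.58$ and is below $-0.01$ at $\rho=0.62$. For constant $\rho$, the perturbation changes each of $A_n^\pm$ by less than $0.002$ and the argument by less than $0.003$. Hence $K_n>0$ whenever $\rho_n=0.58$, and $K_n<0$ whenever $\rho_n=0.62$. The Poincar\'e--Miranda theorem solves $K_n=0$ for $|n|\le N$, with the other $\rho_n$ held fixed. A diagonal limit solves it for all $n$.

It remains to check that nothing obstructs this solution. Any disc outside the sites of $c_{n-1}$ and $c_n$ has its center at distance at least $\sqrt2-0.0011$ from one of these two points. Its distance from $c_n+z_n$ thus exceeds $0.79>R+r$. All the angles $A_n^\pm$ lie in $(0.52,0.64)$, so
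\[
\arg e_n=\tfrac12(\pi+\arg d_{n-1}+\arg d_n+A_n^+-A_n^-)
\]
is within $0.07$ of $\pi/2$. Each arc passes over the top of its circle and is lowest at an endpoint. It therefore stays more than $0.9r$ above both centers and misses the twins.\eop

These trajectories continue the unstable companion of $z_*$, at $-\frac12+i(r+h)$, and they may have measure zero. The next result concerns a set of positive measure.

\begin{theorem}\label{t2}
Fix $r,R$ as in \eqref{range}, and let $U\subset\{|z-z_*|<\eta\}$ be a domain bounded by a smooth invariant circle of $F_R$. There are $C,c>0$ such that, for all small $\varepsilon$ and all $\phi$, the fraction of $U$ that stays in $U$ for $N$ collisions is at least $1-C\varepsilon(1+|\alpha|N)$. Moreover,
\[
ct^2\le\msd_R\le t^2\quad\text{for}\quad20\le t\le\frac{c}{|\alpha|\,\varepsilon}.
\]
\end{theorem}

\pf Since $F_R(U)=U$, points leave $U$ only through the translation by $1-d_n$. This removes an area of at most $|d_n-1|$ times the length of $\partial U$. The maps preserve area, so summing with \eqref{dn} gives the first claim. In the stated range of times $\mu_{\lceil t\rceil}\ge\frac12\operatorname{area}U$, and \eqref{lower} applies. The upper bound holds because the speed is $1$.\eop

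Thus passing a twin disc removes only a fraction $O(\varepsilon)$ of the island. The ballistic regime lasts at least $c\,\varepsilon^{-2}$.

\paragraph{Mean square displacement at long times}
Let $J$ be a compact interval of radii, of positive length, within the range \eqref{range}. Let $\msd_J$ be the average of $\msd_R$ over $R\in J$. Our main result is the following.

\begin{theorem}\label{t3}
For every such $J$ there is $\varepsilon_0>0$ with these properties.

(a) If $\varepsilon<\varepsilon_0$ and $\alpha$ is rational, then $\msd_J\ge ct^2$ for all $t\ge20$, where $c>0$ depends on the tilt.

(b) Let $g(t)>0$ tend to $0$ as $t\to\infty$. For a dense $G_\delta$ set of totally irrational tilts in the disc $\varepsilon<\varepsilon_0$,
\begin{equation}
\limsup_{t\to\infty}\frac{\msd_J}{g(t)\,t^2}=\infty .
\label{main}
\end{equation}
The same holds for a dense $G_\delta$ set of small $\delta\theta>0$ in the family $(\alpha,\beta)=\delta\theta\,(\sqrt2,\pi)$.
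\end{theorem}

With $g(t)=1/\log t$, Eq.~\eqref{main} gives
\[
\limsup_{t\to\infty}\frac{\log\msd_J}{\log t}=2,
\]
so no finite diffusion coefficient exists. At fixed field the speed is proportional to $R$, which only rescales time in \eqref{lower} by a bounded factor. The conclusions therefore hold at large times for any distribution of energies with a density bounded below on $J$, in particular for a thermal one.

Passing from rational to generic parameters is a device from quantum dynamics~\cite{Last,Damanik}. There, Bloch theory makes every periodic approximant ballistic. Classical dynamics offers no such principle, and the implicit function theorem continues $z_*$ only under a smallness condition that depends on the period. We need a condition that does not.

\begin{proposition}\label{p}
There is $\Delta>0$, depending only on $r,J,\eta$, with the following property. Let $(d_n)$ be periodic, of any period, with $|d_n-1|\le\Delta$. Then, for a set of $R\in J$ of positive measure, \eqref{map} has a Lyapunov stable periodic solution with $|z_n-z_*|<\eta$ for all $n$.
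\end{proposition}

\noindent\emph{Proof of Theorem~\ref{t3}.} Choose $\varepsilon_0$ so that \eqref{lower} holds on $J$ and $\varepsilon_0+\varepsilon_0^2\le\Delta$. Put $M_N(\alpha,\beta)=\int_J\mu_N(R)\,dR$. If $\alpha$ is rational, the sequences $(d_n)$ for different $\phi$ are the finitely many shifts of one periodic sequence. Proposition~\ref{p} gives $\inf_N\mu_N(R)>0$ on a set of $R$ of positive measure. Hence $\inf_NM_N>0$, and \eqref{lower} proves (a).

Fix $N$ and a tilt with $\beta>|\alpha|$. For all but finitely many $\phi$, the numbers $d_0,\dots,d_{N-1}$ are continuous at this tilt. The inequalities defining $\mu_N$ are strict, so $M_N$ is lower semicontinuous by Fatou's lemma. For each $j$, the set
\[
\{(\alpha,\beta):M_N>j\,g(N)\text{ for some }N\ge j\}
\]
is therefore open. It is dense, both in the sector $\beta>|\alpha|$ and on the ray $\delta\theta\,(\sqrt2,\pi)$, because it contains all tilts with rational $\alpha$. On the intersection of these sets, \eqref{lower} with $t=N$ gives \eqref{main}. Removing the tilts for which $1,\alpha,\beta$ are rationally dependent still leaves a dense $G_\delta$ set. The four rotated sectors fill the disc up to a nowhere dense set.\eop

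\paragraph{Islands for every period}
We now prove Proposition~\ref{p}. The plan is to construct a periodic orbit whose linearization rotates faster than is possible at a slightly smaller $R$. As $R$ decreases, this orbit must bifurcate or leave the neighborhood of $z_*$. We build a barrier that prevents it from leaving, and show that a bifurcation produces a stable orbit. The barrier adapts the comparison methods for twist maps of Refs.~\cite{Angenent,Ghrist}.

We use two stability theorems for a fixed point of an analytic area-preserving map.

(R) If the eigenvalues are $e^{\pm2\pi i\varrho}$ with $\varrho$ Diophantine, the point is Lyapunov stable (R\"ussmann~\cite{Russmann}).

(S) If both eigenvalues are $1$, and the generating function minus that of the identity has a strict extremum at the point, the point is Lyapunov stable (Sim\'o~\cite{Simo}).

In (S), the fixed point index equals the local degree of the gradient of that function. For an isolated critical point of an analytic function of two variables, this degree is positive only at a strict extremum. So an isolated fixed point with trace $2$ and positive index is stable.

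The first lemma guarantees that periodic orbits are isolated. As for H\'enon maps~\cite{FM}, the reason is that complex periodic orbits cannot escape to infinity.

\begin{lemma}\label{finite}
If $(d_n)$ has period $Q$, $|d_n|>2r$ and $R\ne r$, then \eqref{map} has finitely many solutions of period $Q$.
\end{lemma}

\pf Treat $e_n,w_n$, $n\in\mathbb Z/Q$, as nonzero complex unknowns. Adjoin to \eqref{ew} the conjugate equations
\[
\tilde z_n=\frac{r+R/w_n}{e_n},\qquad
\tilde z_{n+1}+\bar d_n=\frac{r+Rw_n}{e_n}.
\]
Put $P_n=(r+Rw_n)(r+R/w_n)$. Then
\[
P_n=z_n\tilde z_n=(z_{n+1}+d_n)(\tilde z_{n+1}+\bar d_n).
\]
The values $(P_n)$ determine $w_n,z_n,\tilde z_n$ up to finitely many choices, and then $e_n$, since $R\ne r$. If the solution set is infinite, it therefore contains an irreducible algebraic curve on which some $P_n$ is not constant. This $P_n$ has a pole on the smooth completion of the curve. Write $\deg$ for the pole order at that point and $N=\max_n\deg P_n>0$. Call $n$ \emph{extreme} if $\deg P_n=N$, that is, if $\deg w_n=\pm N$.

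Suppose $\deg w_n=-N$, and let $t=\deg e_n$. The degrees of
\[
z_n,\quad\tilde z_n,\quad z_{n+1}+d_n,\quad\tilde z_{n+1}+\bar d_n
\]
are $t$, $N-t$, $N+t$ and $-t$. If $t>0$, then $\deg P_{n+1}=N+t$. If $t<0$, then $\deg P_{n-1}=N-t$. Both are impossible, so $t=0$. The case $\deg w_n=N$ is the same with $z$ and $\tilde z$ exchanged.

Thus, for extreme $n$, one of $z_n,\tilde z_n$ has a pole of order $N$, with leading coefficient $L_n$, and the other has a finite value $x_n\ne0$. The equations show that one of $z_{n+1},\tilde z_{n+1}$ has a pole of order $N$ with leading coefficient $L_n(x_n/r)^2$. The other has the value $r^2/x_n-d_n$ or $r^2/x_n-\bar d_n$.

If $|x_n|\ge r$, this last value has modulus greater than $r$. Then $n+1$ is extreme and $|x_{n+1}|>r$. By induction $|L_n|$ grows strictly around the cycle, which is absurd. Hence $|x_n|<r<|d_{n-1}|$ for every extreme $n$, which makes $n-1$ extreme. Now all indices are extreme and $|L_n|$ decreases strictly around the cycle, which is again absurd.\eop

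Next we build the barrier. Fix $R$, and take $\sigma>0$ small with $\nu:=\omega-3\sigma\in2\pi\mathbb Q$. In the coordinates \eqref{nf}, put $\theta=\arg\zeta$ and $I=\tau|\zeta|^2/\sigma$. On the annulus $1\le I\le7$ the map $F_R$ reads
\[
\theta'=\theta+\omega-\sigma I+O(\sigma^{3/2}),\quad I'=I+O(\sigma^{3/2}),
\]
and the error bounds hold with derivatives. Write $v=(\omega+\theta-\theta')/\sigma$. For small $\sigma$, any area-preserving maps $f_n$ sufficiently $C^1$-close to $F_R$ satisfy
\begin{equation}
|I'-I|<\frac{\sigma}{20},\quad|v-I|<\frac1{10},\quad\frac{\partial\theta'}{\partial I}<0
\label{near}
\end{equation}
on this annulus. The first bound holds on the whole disc $I\le7$.

Each $f_n$ then has a generating function $H_n(\theta,\theta')$ on the strip $1.5\le v\le6.5$, with $I=\partial_1H_n$, $I'=-\partial_2H_n$ and $\partial_1\partial_2H_n<0$. Orbits in this strip are the zeros of
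\[
E_n(\theta)=\partial_2H_{n-1}(\theta_{n-1},\theta_n)+\partial_1H_n(\theta_n,\theta_{n+1}),
\]
and $E_n$ is strictly decreasing in $\theta_{n\pm1}$. Let $m\ge3$ satisfy $m\nu\in2\pi\mathbb Z$.

\begin{lemma}\label{band}
There are sequences $s_n<\theta^*_n<S_n$, each increasing by $m\nu$ when $n$ increases by $m$, with the following properties. The steps of $\theta^*$ have $2.7<v<3.3$, and $s,S$ lie within $\sigma/20$ of $\theta^*$. For every sequence of area-preserving maps $f_n$ in a fixed $C^1$-neighborhood of $F_R$,
\begin{equation}
E_n(s)<0<E_n(S)\qquad\text{for all }n .
\label{strict}
\end{equation}
\end{lemma}

\pf First let $f_n=F_R$. By Moser's theorem there are invariant circles in $2.8<I<2.9$ and in $3.1<I<3.2$. Between them lies a Birkhoff periodic orbit $\theta^*$ that minimizes $W=\sum_{n=0}^{m-1}H(\theta_n,\theta_{n+1})$ subject to $\theta_m=\theta_0+m\nu$~\cite{KH}. By Lemma~\ref{finite} it is a strict local minimum.

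Choose $\gamma\le\sigma/20$ so that $\theta^*$ is the only minimizer in the box $\theta^*_n\le\theta_n\le\theta^*_n+\gamma$. Let $S$ minimize $W-t\sum\theta_n$ in this box. As $t\downarrow0$ we have $S\to\theta^*$, so the upper constraints become inactive and $E_n(S)\ge t>0$. If $S_n=\theta_n^*$, monotonicity would give $E_n(S)\le E_n(\theta^*)=0$. Hence $S_n>\theta^*_n$. The sequence $s$ is obtained symmetrically. By periodicity, \eqref{strict} involves the generating functions at only finitely many pairs of angles modulo $2\pi$, so it persists under small perturbations.\eop

We call $[s,S]$ a \emph{band}. Let $D=\{I<6\}$. An orbit in $D$ \emph{slips} if it crosses the band backwards. Precisely, there are $j<k$ such that $I_n\ge1$ for $j\le n\le k$, and some lift of this orbit segment has $\theta_j\ge S_j$ and $\theta_k\le s_k$.

\begin{lemma}\label{slip}
Let $(f_n)$ satisfy \eqref{near} and \eqref{strict}, depend continuously on a parameter, and have a period $Q$ divisible by $m$. Consider the set of pairs formed by a parameter and a $Q$-periodic orbit in $D$.

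(i) An orbit that does not slip stays in $I\le5$.

(ii) Slipping is both an open and a closed condition.
\end{lemma}

\pf (i) Suppose $I_j>5$, and choose the lift with $S_j\le\theta_j<S_j+2\pi$. By \eqref{near}, $I_n>4$ for the next $\lceil12/\sigma\rceil$ steps. At each of them $\theta_n-\theta_n^*$ decreases by at least $0.6\sigma$. The total decrease exceeds $2\pi+\sigma/10$, so the orbit slips.

(ii) Take a slip with $k-j$ minimal. Then $s_n<\theta_n<S_n$ for $j<n<k$. For $j\le n<k$ we get $\theta_{n+1}-\theta_n\le S_{n+1}-s_n$, and so $v\ge2.6$. By \eqref{near}, $I_n>2$ for $j-1\le n\le k+1$.

We also have $k-j\le Q+1$. Otherwise $\theta_{j+1}$ and $\theta_{j+1+Q}$ both lie in the band, whose width is less than $2\pi$. Periodicity then forces $\theta_{j+Q}=\theta_j+Q\nu\ge S_{j+Q}$, contradicting minimality. Modulo $Q$ there are thus finitely many choices of $(j,k)$, and each gives a closed condition.

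To prove openness, suppose $\theta_j=S_j$. Since $\theta_{j+1}<S_{j+1}$ and $E_j(\theta)=0<E_j(S)$, monotonicity gives $\theta_{j-1}>S_{j-1}$. In the same way, $\theta_k=s_k$ implies $\theta_{k+1}<s_{k+1}$. After extending the slip by at most one step at each end, all its defining inequalities are strict.\eop

\noindent\emph{Proof of Proposition~\ref{p}.}

\emph{Step 1: the constants.} Fix $R_0$ in the interior of $J$. Take the coordinates, the disc $D$ and the band of Lemma~\ref{band} for $F_{R_0}$, with $\sigma$ so small that $D$ lies within $\eta/2$ of $z_*(R_0)$.

In the polar frame, the derivative of \eqref{nf} is the shear $(x,y)\mapsto(x,y-2\tau|\zeta|^2x)$ followed by a rotation through $\omega-\tau|\zeta|^2$, up to an error $O(|\zeta|^3)$. The shear turns no vector in the positive sense. So, for small $\sigma$, $DF_{R_0}$ turns every tangent vector over $D$ by at most $\omega(R_0)$.

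Choose $R_1>R_0$ in $J$ so close to $R_0$ that, for $R\in[R_0,R_1]$ and small $\Delta$, the maps \eqref{map} satisfy \eqref{near} and \eqref{strict}, and $z_*(R)$ lies in $I<1$. Apply Lemma~\ref{band} again, now to $F_{R_1}$ in its own normal form. Take its scale $\sigma'$ so small that its annulus lies in $I<1$ and
\[
\nu':=\omega(R_1)-3\sigma'>\omega(R_0).
\]
This gives an inner band $[s',S']$, valid for small $\Delta$ and all $R$ in some interval $J_1=[R_1',R_1]\subset[R_0,R_1]$. Finally, decrease $\Delta$ so that at $R=R_0$ each $Df_n$ turns every vector over $D$ by at most $\frac12(\omega(R_0)+\nu')$. None of these choices involves the period of $(d_n)$.

\emph{Step 2: the confined orbits.} Let $Q$ be a common period of $(d_n)$ and of the two bands, and let $G_R=f_{Q-1}\circ\dots\circ f_0$. Let $Z$ be the set of pairs $(R,z)$ such that $R\in[R_0,R_1]$, $G_R(z)=z$, and the orbit of $z$ lies in $D$ and does not slip across the outer band.

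By Lemma~\ref{slip}, $Z$ is compact, and it is open in the semialgebraic set of all fixed points with $R\in[R_0,R_1]$. It is thus a union of components of that set, and is semialgebraic. By Lemma~\ref{finite} it has finitely many points over each $R$. Hence $Z$ is a finite union of points and of graphs of analytic functions of $R$~\cite{BCR}.

For $(R,z)\in Z$, let $2\pi\varrho$ be the mean angle per period through which the maps $Df_n$ turn a tangent vector. As the rotation number of a lifted circle map, $\varrho$ is continuous on $Z$. It is the same in both normal forms. If $\varrho\in\mathbb Z$, then $\operatorname{tr}DG_R\ge2$. If $2\varrho\notin\mathbb Z$, the eigenvalues are $e^{\pm2\pi i\varrho}$. By Step 1,
\begin{equation}
\varrho<\varrho_*:=Q\nu'/2\pi\in\mathbb Z\qquad\text{when }R=R_0 .
\label{slow}
\end{equation}

\emph{Step 3: a fast orbit.} Fix $R_*\in J_1$ and use the coordinates of the inner band. Minimize $W=\sum_{n=0}^{Q-1}H_n(\theta_n,\theta_{n+1})$ over $s'\le\theta\le S'$, with $\theta_Q=\theta_0+Q\nu'$. By \eqref{strict} and monotonicity, $E_n>0$ where $\theta_n=S_n'$ and $E_n<0$ where $\theta_n=s_n'$. The minimizer is therefore interior and is an orbit. It lies in $I<1$, so it does not slip, and it defines a point $X\in Z$.

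The Hessian $W''$ is positive semidefinite, with negative nearest-neighbor entries. Its lowest eigenvector is positive, by the Perron--Frobenius theorem. By Sturm comparison with this eigenvector, the solution of the linearized recurrence with $\xi_0=0$, $\xi_1=1$ is positive for all $n\ge1$. The corresponding tangent vector never again becomes radial, so it turns at the same mean rate as $\theta_n$. Thus $\varrho(X)=\varrho_*$.

The fixed point index of $X$ is $-1$. Indeed, at every critical point~\cite{MM},
\[
\det W''=(\operatorname{tr}DG-2)\prod_n(-\partial_1\partial_2H_n).
\]
After adding a small generic linear function to $W$, this identity shows that the index is minus the local degree of $\nabla W$. That degree is $1$ at a minimum which is an isolated critical point.

\emph{Step 4: stability.} Let $Y$ be the component of $Z$ that contains $X$. Suppose first that $\varrho$ is not constant on $Y$. Then it takes an interval of values. On a piece of one of the analytic graphs, it is a nonconstant analytic function of $R$ with $2\varrho\notin\mathbb Z$. It is Diophantine for almost every $R$ in that piece, and (R) proves the proposition.

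Otherwise $\varrho=\varrho_*$ on $Y$, and by \eqref{slow} $Y$ has no point over $R_0$. The set $Y$ is compact and open among fixed points, so the sum of the indices of its points over $R$ does not depend on $R$. This sum is therefore $0$. Since $X$ has index $-1$, another point of $Y$ over $R_*$ has positive index. Its trace is at least $2$, and a trace above $2$ would give index $-1$. Its trace is thus $2$, and it is stable by (S).

Either the first case occurs for some $R_*\in J_1$, or every $R_*\in J_1$ has a stable orbit.\eop

To conclude, a small quasiperiodic perturbation of the antidot positions does not put an end to drifting. Infinite drifting trajectories remain, and the island keeps transport ballistic for a time at least of order $\varepsilon^{-2}$. With a spread in energy, transport is ballistic forever when the smaller slope is rational, and for generic tilts it is almost ballistic along an unbounded sequence of times.

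Some questions remain open. We have not shown that the time $\varepsilon^{-2}$ is sharp, and the threshold $\varepsilon_0$ of Theorem~\ref{t3} is not explicit. That theorem uses the average over $R$, and its tilts are generic in the sense of Baire. It does not exclude normal diffusion at a single prescribed energy, or for Lebesgue almost every tilt.

\paragraph{Appendix: sign of the twist}
We solve \eqref{ew} with $d_n=1$ to third order in an amplitude $\kappa$. The notation here is local. Put $p=-h+i/2$, $e_n=ie^{i\vartheta(n\Omega)}$ and $Rw_n=pe^{i\gamma(n\Omega)}$, where $\vartheta$ is odd, $\gamma$ is even, and both are real and $2\pi$-periodic. For $V=re^{i\vartheta}+pe^{i(\vartheta+\gamma)}$ the equations become $V(s+\Omega)-i=\overline{V(-s)}$. With $\lambda=e^{i\Omega/2}=C+iS$, the Fourier coefficients must satisfy
\[
\Im V_0=\tfrac12,\qquad\Im(\lambda^kV_k)=0\quad(k\ne0).
\]
Write $u=e^{is}$ and
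\[
i(\vartheta+\gamma)=i\gamma_0+Au-\bar Au^{-1}+Bu^2-\bar Bu^{-2}+\cdots,
\]
where $\lambda A=y+i\kappa$ and $\lambda^2B=B_1+iB_2$. The coefficients of $u$ and $u^2$ in $i\vartheta$ are $a=S\kappa+Cy$ and $a'=B_1\cos\Omega+B_2\sin\Omega$.

At first order, the conditions $k=\pm1$ give $y=0$ and $rS^2=h$, which is the formula for $\omega$. At second order, $k=0$ gives $\gamma_0=-\kappa^2/(2h)$, and $k=\pm2$ give
\[
B_1=-ra^2\sin\Omega,\qquad ra'\sin\Omega-hB_2=\kappa^2/4 .
\]
With $x=1-h/r$, the solution is
\[
B_1=-h\kappa^2\sin\Omega,\quad
B_2=\kappa^2\,\frac{1+16h^2x(2x-1)}{4h(4x-1)} .
\]
At third order, the conditions $k=\pm3$ can be solved because $0<\omega<\pi/2$. The sum and the difference of the conditions $k=\pm1$ are
\begin{align*}
y&=2h\kappa(a'+B_1),\\
rS(2a-a^3)&=h(2\kappa-\kappa^3)+\kappa(\gamma_0+B_2).
\end{align*}
Eliminating $y$ gives, to order $\kappa^2$,
\begin{align*}
2(rS^2-h)={}&\kappa^2\Big(16h^3x^2-hx-\frac1{2h}\Big)\\
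&+(1-8h^2x)B_2\\
={}&-\kappa^2\,\frac{8x-3+4h^2x(5-4x)-64h^4x^2}{4h(4x-1)} .
\end{align*}
In the range \eqref{range} we have $\frac12<x<1$ and $h<\frac16$, so the last fraction is positive. Thus $\Omega-\omega$ is a negative multiple of $\kappa^2$ to leading order. Inserting this approximate solution into \eqref{nf} and taking its first Fourier coefficient $\zeta_1$ gives $\Omega=\omega-\tau|\zeta_1|^2+O(\kappa^3)$, where $|\zeta_1|$ is of order $\kappa$. Hence $\tau>0$.

\end{document}
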